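# Self-equivalences of fibrations with arbitrary fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Félix, Lupton and Smith computed the rational Samelson algebra of the identity component of the monoid of self-equivalences of a fibration of simply connected spaces with finite total space. We give a dg Lie model for the classifying space of this component for every fibration with finite connected total space, with no other hypothesis on base or fibre. When the fibre is nilpotent of finite type, we model the classifying space of the whole monoid and compute its rational cohomology ring in terms of an arithmetic group. The base and the monodromy are arbitrary.

## 1. Results

Throughout, $p:E\to B$ is a fibration of connected spaces with fibre $F$, and $\pi=\pi_1B$. The pair $(E,C)$ has the homotopy type of a finite CW pair, where $C$ may be empty or disconnected. Let $\mathrm{Aut}_C(p)$ be the monoid of fibre-homotopy self-equivalences fixing $C$ pointwise, and $\mathrm{Aut}_C(p)_\circ$ its identity component. Nilpotent spaces are connected by convention.

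Gradings are cohomological. For a dg Lie algebra $\mathfrak h$, the truncation $\mathfrak h\langle k\rangle$ consists of the elements of degree $<-k$ and the cocycles of degree $-k$. Let $\Omega_q$ be the rational polynomial forms on $\Delta^q$. Let $\mathrm{MC}_\bullet(\mathfrak h)$ be the simplicial set of Maurer–Cartan elements of $\Omega_\bullet\otimes\mathfrak h$.

### Previously known results

* Félix–Lupton–Smith [FLS, Theorem 1] assume that $E$ and $B$ are simply connected and $C=\emptyset$. They identify the Samelson algebra $\pi_*(\mathrm{Aut}(p)_\circ)\otimes\mathbb Q$ with the homology of $\mathrm{Der}_{\Lambda V}(\Lambda V\otimes\Lambda W)\langle1\rangle$, formed from the relative minimal model.
* Buijs–Smith [BSm, Theorem 1] show that this dg Lie algebra is a Quillen model of $B\mathrm{Aut}(p)_\circ$ when $B$ and $F$ are both finite and simply connected.
* Berglund–Zeman [BZ] model the whole classifying space, and compute its cohomology ring, when $B$ is a point, $C=\emptyset$ and $E$ is simply connected. Félix–Fuentes–Murillo [FFM] had modelled certain nilpotent covers.
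* Berglund–Stoll [BSt] do the same when $E$ and $C\neq\emptyset$ are simply connected and $B=BG$. They require $G$ connected, $H^*(BG;\mathbb Q)$ free of finite type, and $p|_C$ rationally trivial. They leave open the case $C=\emptyset$ and the removal of the freeness and triviality conditions. They also treat a variant with two subcomplexes, which we do not consider.

### New results

When $F$ is nilpotent, §3 constructs a dg Lie algebra $\mathrm{Der}(p)$. If $F$ has finite rational type and $C=\emptyset$, then
$$\mathrm{Der}(p)=\mathrm{Der}_A(A\otimes\Lambda W)^\pi .$$
Here $A=A_{PL}(\tilde B)$, and $A\otimes\Lambda W$ is a $\pi$-equivariant relative minimal model of the pullback of $p$ to the universal cover $\tilde B$.

For arbitrary $F$, §2.1 constructs a canonical factorization $E\xrightarrow{p'}B'\to B$ in which $p'$ has connected simple fibre.

**Theorem A.** *For every $p$ and $C$ as above, the rationalization of $B\mathrm{Aut}_C(p)_\circ$ is $\mathrm{MC}_\bullet(\mathrm{Der}(p')\langle1\rangle)$. That is, $\mathrm{Der}(p')\langle1\rangle$ is a Quillen model. In particular its homology is the rational Samelson algebra of $\mathrm{Aut}_C(p)_\circ$. If $F$ is nilpotent, one may use $p$ in place of $p'$.*

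**Theorem B.** *Suppose that $F$ is nilpotent with finitely generated homotopy groups. The base is arbitrary.*

1. *The group of components for the fibrewise rationalization of $p$ is $\mathbf A(\mathbb Q)$, for a linear algebraic $\mathbb Q$-group $\mathbf A$. The map $\pi_0\mathrm{Aut}_C(p)\to\mathbf A(\mathbb Q)$ has finite kernel and arithmetic image.*

2. *Let $R$ be the quotient of $\mathbf A$ by its unipotent radical. Let $\Gamma\subset R(\mathbb Q)$ be the image of $\pi_0\mathrm{Aut}_C(p)$, an arithmetic group. There is a dg Lie subalgebra $\mathfrak g\subset\mathrm{Der}(p)\langle0\rangle$, equal to $\mathrm{Der}(p)$ in negative degrees, which is the limit of a tower of nilpotent dg Lie algebras $\mathfrak g_i$ in algebraic $R$-modules. With $\mathrm{MC}_\bullet(\mathfrak g)=\lim\mathrm{MC}_\bullet(\mathfrak g_i)$, there is a map over $B\Gamma$*
$$B\mathrm{Aut}_C(p)\longrightarrow \mathrm{MC}_\bullet(\mathfrak g)_{h\Gamma}.$$
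*On homotopy fibres over $B\Gamma$, it induces isomorphisms on rational homology and on $\pi_k\otimes\mathbb Q$ for $k\ge2$.*

3. *With $H^*_{CE}(\mathfrak g)=\operatorname{colim}H^*_{CE}(\mathfrak g_i)$, which has finite type, there is an isomorphism of graded algebras*
$$H^*(B\mathrm{Aut}_C(p);\mathbb Q)\cong H^*\big(\Gamma;H^*_{CE}(\mathfrak g)\big).$$

Theorem A keeps only the finiteness of $E$ from the hypotheses of [FLS], and has the stronger conclusion of [BSm]. It applies, for instance, to every finite connected complex over a point, even when the homotopy groups have infinite rank.

Theorem B extends the Berglund–Zeman model, in pronilpotent form, and their cohomology formula to the following cases, among others.

* Every fibration with finite nilpotent fibre over a finite connected base, with any monodromy.
* Every finite nilpotent complex, relative to any subcomplex.
* Every bundle $E\to BG$ with $E$ finite and simply connected and $BG$ simply connected of finite type. Here $C$ is arbitrary, and no freeness or triviality condition is needed.
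* The based self-equivalences inducing the identity on $\pi_1X$, for any finite connected complex $X$ with finitely generated higher homotopy groups. Take $E=X$, $B=B\pi_1X$ and $C$ a point.

Arithmeticity statements like B(1) go back to Sullivan [Su] and Wilkerson [Wi], and for fibrations to Scheerer [Sc]; see also [ES, Go]. We prove B(1) because we need it in this precise form. The main new assertions are A, B(2) and B(3).

The Postnikov induction is due to Sullivan and Wilkerson. Splitting off the reductive quotient is an idea of Sullivan developed in [BZ], and the semisimplicity argument for B(3) comes from [BZ]. Local systems of minimal models appear in [GHT].

## 2. Topological preliminaries

We work simplicially, and all mapping spaces are derived.

### 2.1 Reduction to a simple fibre

For a space $X$, let $Z_x\subset\pi_1(X,x)$ be the central subgroup of elements acting trivially on $\pi_n(X,x)$ for all $n\ge1$. Let $QX$ be the classifying space of the quotient of the fundamental groupoid by these subgroups.

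The map $X\to QX$ is functorial for equivalences. Applying it fibrewise gives $E\xrightarrow{p'}B'\to B$. The homotopy fibre of $p'$ is the cover of a component of $F$ with fundamental group $Z_x$. It is connected and simple.

**Lemma 1.** *The monoid map $\mathrm{Aut}_C(p')_\circ\to\mathrm{Aut}_C(p)_\circ$ is a weak equivalence.*

*Proof.* There is a fibre sequence of spaces of maps under $C$,
$$\mathrm{Map}_{B'}(E,E)\to\mathrm{Map}_B(E,E)\to M=\mathrm{Map}_B(E,B').$$
The space $M$ consists of sections of a fibration over the connected space $E$ with $1$-truncated fibre $QF$. So $\pi_k(M,p')=0$ for $k\ge2$, and evaluation at $x\in F$ embeds $\pi_1(M,p')$ in $\pi_1(F,x)/Z_x$.

A loop at the identity of $E$ restricts to a homotopy from $\mathrm{id}_F$ to itself. Its track at $x$ therefore acts trivially on all $\pi_n(F,x)$, and lies in $Z_x$. Hence the map to $\pi_1(M,p')$ is trivial, and the long exact sequence proves the lemma. ∎

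**From now on $F$ is nilpotent.** Using a mapping cylinder, assume $C\subset B$. An *object* is a Kan fibration $X\to B$ with a section over $C$. The symbols $\mathrm{Map}$ and $\mathrm{Aut}$ refer to maps over $B$ and under $C$, so $\mathrm{Aut}(E)=\mathrm{Aut}_C(p)$. Put $\tilde X=X\times_B\tilde B$, and let $X_{\mathbb Q}$ denote fibrewise rationalization.

### 2.2 The tower

Let $\gamma^c\pi_nF$, $c\ge1$, be the lower central series for the action of $\pi_1F$. Choose $c_n\ge1$ minimal with $\gamma^{c_n+1}\pi_nF=0$. List the pairs $(n,c)$ with $n\geq1$ and $1\le c\le c_n$ lexicographically. If the $i$-th pair is $(n,c)$, put
$$n_i=n,\qquad N_i=\gamma^c\pi_nF/\gamma^{c+1}\pi_nF .$$
The action of $\pi_1E$ on $N_i$ factors through $\pi$.

Let $E\to E_i$ kill, fibrewise, the subgroup $\gamma^{c+1}\pi_nF$ and all $\pi_{>n}F$. Put $E_0=B$ and $E_\infty=E$. Then $E_i\to E_{i-1}$ has fibre $K(N_i,n_i)$.

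On fibres, $E\to E_i$ attaches $(n+1)$-cells along $\gamma^{c+1}\pi_nF$, and cells of higher dimension. Therefore
$$\mathrm{Map}(E_i,X)\simeq\mathrm{Map}(E,X)\tag{1}$$
whenever the fibre of $X$ is connected with $\pi_{>n}=0$ and $\gamma^{c+1}\pi_n=0$. This applies to $X=E_j$ and $X=(E_j)_{\mathbb Q}$ for $j\le i$. In the second case we may also replace $E_i$ by $(E_i)_{\mathbb Q}$ in (1).

**Lemma 2.** *(a) For fixed $k\geq0$ and large $i$, the map $\pi_k\mathrm{Aut}(E)\to\pi_k\mathrm{Aut}(E_i)$ is an isomorphism. The same holds for the fibrewise rationalizations.*

*(b) For $k\ge1$ and $i\le\infty$, we have $\pi_k\mathrm{Aut}(E_i)\otimes\mathbb Q\cong\pi_k\mathrm{Aut}((E_i)_{\mathbb Q})$.*

*Proof.* By (1), the endomorphism space of each object $X$ in question is $\mathrm{Map}(E,X)$. This is a space of sections over the finite pair $(E,C)$, so (a) follows by obstruction theory.

Møller [Mø] proves that, for a fibration with nilpotent fibre over a finite complex, the components of the section space are nilpotent and are rationalized by fibrewise rationalization. Apply this over $E$ and over $C$, and use the five lemma, to get (b). ∎

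### 2.3 One step of the tower

Call a simplicial cochain complex $V_\bullet$ *good* if each $V^j_\bullet$ is contractible and every simplicial operator is a quasi-isomorphism. For example, $\Omega_\bullet\otimes P$ is good for every rational complex $P$.

**Lemma 3.** *If $V_\bullet$ is good, then $d:V^j_\bullet\to Z^{j+1}V_\bullet$ is a Kan fibration, and $\pi_kZ^jV_\bullet\cong H^{j-k}(V_0)$ naturally.*

*Proof.* Use the exact sequences of simplicial groups
$$0\to Z^j\to V^j\to dV^j\to0,\qquad 0\to dV^j\to Z^{j+1}\to H^{j+1}\to0 .$$
Here $H^{j+1}$ is constant and $dV^j$ is connected. So $d$ is a surjection onto the zero component, $\pi_0Z^{j+1}=H^{j+1}$, and $\pi_kZ^{j+1}=\pi_{k-1}Z^j$ for $k\geq1$. ∎

For a $\pi$-module $N$, let $\mathcal C_\bullet(N)$ denote either the normalized cochains $C^*(\Delta^\bullet;N)$ or, if $N$ is rational, $\Omega_\bullet\otimes N$. Let $\mathcal C(X,C;N)$ be the complex of equivariant simplicial maps $\tilde X\to\mathcal C_\bullet(N)$ vanishing on $\tilde C$. It computes $H^*(X,C;N)$. In the second case we write it $\Omega(X,C;N)$. The simplicial cochain complex $\mathcal C(X\times\Delta^\bullet,C\times\Delta^\bullet;N)$ is good.

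A cocycle $k\in\mathcal C^{n+1}(X,C;N)$ defines an object
$$X_k=\{(x,y)\in\tilde X\times\mathcal C^n_\bullet(N): dy=k(x)\}/\pi,$$
with section $y=0$ over $C$. By the theory of twisted $k$-invariants [Ro], we may take $E_i=(E_{i-1})_{k_i}$ for normalized cocycles $k_i$.

Let $\mathrm{Aff}(X_k)$ be the simplicial monoid of maps
$$(x,y)\mapsto(fx,\lambda y+h(x)).$$
In simplicial degree $q$ we require
$$f\in\mathrm{Aut}(X)_q,\quad \lambda\in\mathrm{Aut}_\pi N,\quad h\in\mathcal C^n(X\times\Delta^q,C\times\Delta^q;N),\quad dh=f^*k-\lambda k .$$
By Lemma 3, $\mathrm{Aff}(X_k)\to\mathrm{Aut}(X)\times\mathrm{Aut}_\pi N$ is a Kan fibration.

**Lemma 4.** *If $X_k\to X$ is $E_i\to E_{i-1}$ or its fibrewise rationalization, then $\mathrm{Aff}(X_k)\to\mathrm{Aut}(X_k)$ is a weak equivalence.*

*Proof.* By (1), $\mathrm{Map}(X,X)\simeq\mathrm{Map}(X_k,X)$. So $\mathrm{Aut}(X_k)$ is equivalent to the monoid of compatible pairs of self-equivalences of $X_k$ and $X$. This monoid and $\mathrm{Aff}(X_k)$ both fibre over $\mathrm{Aut}(X)$. Their fibres over $f$ consist of all equivalences, respectively the affine ones, $X_k\to X_{f^*k}$ over $X$ and under $C$.

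First ignore $C$. The two spaces are then spaces of sections of bundles over $X$, with fibres $\mathrm{aut}\,K(N,n)$ and $K(N,n)\rtimes\mathrm{Aut}\,N$. (The linear part of an affine section lies in $\mathrm{Aut}_\pi N$ because $\pi_1X\to\pi$ is onto.) The inclusion of these fibres is a weak equivalence, because the space of based self-equivalences of $K(N,n)$ is equivalent to the discrete group $\mathrm{Aut}\,N$.

The condition on $C$ amounts to taking fibres of compatible fibrations to the space of sections of $X_{f^*k}$ over $C$. This preserves the equivalence. ∎

Thus the homotopy sequence of $\mathrm{Aut}(E_i)\to\mathrm{Aut}(E_{i-1})\times\mathrm{Aut}_\pi N_i$ ends with
$$\pi_1\mathrm{Aut}(E_{i-1})\to H^{n_i}(E_{i-1},C;N_i)\to\pi_0\mathrm{Aut}(E_i)\to\mathrm{Stab}[k_i]\to1.\tag{2}$$
The stabilizer is taken in $\pi_0\mathrm{Aut}(E_{i-1})\times\mathrm{Aut}_\pi N_i$.

## 3. The model

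We use coalgebras, so that no finite type assumption is needed.

### 3.1 Definitions

Put $L_i=N_i\otimes\mathbb Q$, placed in degree $-n_i$. As a coefficient system on a space it is regarded as ungraded. For $0\le i\le\infty$, let $S_i$ be the graded symmetric coalgebra on $\bigoplus_{j\le i}L_j$.

For graded $\mathbb Q\pi$-modules $M$ and $M'$, a *family* $\phi:M\to M'$ assigns to each $m$-simplex $\sigma$ of $\tilde B$ an $\Omega_m$-linear map
$$\phi_\sigma:\Omega_m\otimes M\to\Omega_m\otimes M'.$$
These maps must have a common degree and be compatible with simplicial operators and with $\pi$.

For $N$ concentrated in one degree, let $P_i(N)$ be the graded space of families $S_i\to N$ with $\phi_\sigma(1)=0$ for $\sigma$ over $C$. The projection $S_i\to S_{i-1}$ gives $P_{i-1}(N)\subset P_i(N)$. Let $x_j\in P_j(L_j)^0$ be the projection onto $L_j$.

A family of coderivations $\theta$ of $S_i$ is determined by its *components* $\theta_j=x_j\theta$, and these can be prescribed freely. Under the commutator we obtain graded Lie algebras
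$$\mathrm{Der}=\prod_jP_\infty(L_j),\qquad \mathfrak n_i=\prod_{j\le i}P_{j-1}(L_j).$$
The subalgebra $\mathfrak n_\infty\subset\mathrm{Der}$ contains every element of negative degree. Indeed, the $j$-th component of such an element vanishes on monomials of degree $\le-n_j$.

A *twisting* of $S_i$ is an element $\kappa\in\mathfrak n_i^1$ such that $D=d-\kappa$ has square zero, where $d$ is the de Rham differential. It gives differentials $[D,-]$ on the Lie algebras and
$$\delta\phi=d\phi-(-1)^{|\phi|}\phi D$$
on $P_i(N)$. We have $\delta x_j=\kappa_j$ and $x_jD^2=-\delta\kappa_j$. So extending a twisting from $S_{i-1}$ to $S_i$ means choosing a cocycle $\kappa_i\in P_{i-1}(L_i)^1$.

A twisting defines an object $Y_i$. The $m$-simplices of $\tilde Y_i$ are the pairs $(\sigma,y)$ with
$$\sigma\in\tilde B_m,\qquad y\in\Big(\Omega_m\otimes\bigoplus_{j\le i}L_j\Big)^0,\qquad D_\sigma e^y=0 .$$
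The sum $e^y$ is finite because $y$ has positive form degree. The equation says that $dy_j=\kappa_{j,\sigma}(e^y)$ for all $j$. There is a chain map
$$\mathrm{ev}:P_i(N)\to\Omega(Y_i,C;N),\qquad \mathrm{ev}(\phi)(\sigma,y)=\phi_\sigma(e^y).$$
In the notation of §2.3, $Y_i=(Y_{i-1})_{\mathrm{ev}(\kappa_i)}$. Put $Y=Y_\infty=\lim Y_i$.

**Weights.** Fix a finite $i$. Grade each vector space $L_j$, $j\le i$, by finitely many positive integer *weights*. Arrange that every weight in $L_j$ exceeds $n_j+1$ times every weight in the earlier modules, and extend weights additively to $S_i$. For now, one weight for each $L_j$ suffices.

An element of $P_{j-1}(L_j)$ of degree $\le1$ vanishes on monomials with more than $n_j+1$ factors. Hence *every element of $\mathfrak n_i$ of degree $\le1$ strictly raises weight.*

### 3.2 The de Rham theorem

**Lemma 5.** *Let $S=\mathrm{Sym}\,L$ be a dg coalgebra over $\mathbb Q$, with $L$ in negative degrees. Suppose $S$ is a filtered union of dg subcoalgebras $\mathrm{Sym}\,L'$, with $L'$ finite-dimensional, whose duals are Sullivan algebras. Let $X$ be the simplicial set of $y\in(\Omega_\bullet\otimes L)^0$ with $e^y$ closed. Then $\mathrm{ev}:\mathrm{Hom}(S,N)\to\Omega(X;N)$ is a quasi-isomorphism for every vector space $N$.*

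*Proof.* By Stokes' theorem, $y\mapsto\pm\int_{\Delta^m}e^y$ is a chain map $C_*(X;\mathbb Q)\to S$.

A finitely generated Sullivan algebra maps quasi-isomorphically to the forms on its spatial realization [BG, Theorem 10.1]. So this chain map is a quasi-isomorphism when $L$ is finite-dimensional. Both sides commute with the filtered union, so it is always a quasi-isomorphism. Applying $\mathrm{Hom}(-,N)$ shows that $\mathrm{ev}$ followed by integration is a quasi-isomorphism, and the lemma follows. ∎

**Lemma 6.** *For finite $i$, the map $\mathrm{ev}:P_i(N)\to\Omega(Y_i,C;N)$ is a quasi-isomorphism.*

*Proof.* The two sides are the kernels of compatible surjections from their absolute versions onto $\Omega(C;N)$. So we may assume $C=\emptyset$.

Pull everything back along a variable map $X\to B$. As functors of $X$, both sides send colimits to limits. They also send injections to surjections. On the left this holds because each simplicial vector space $\mathrm{Hom}^k(S_i,\Omega_\bullet\otimes N)$ is contractible and $\pi$ acts freely on $\tilde X$. By induction over skeleta and the Milnor sequence, it suffices to treat $X=\Delta^m$.

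Restriction from $\Delta^m$ to a vertex is a quasi-isomorphism on the right, since $Y_i\to B$ is a fibration. On the left, filter $\mathrm{Hom}(S_i,\Omega_m\otimes N)$ by weight. The filtration is finite in each degree, and the associated graded differential is the de Rham differential. So the Poincaré lemma gives the same conclusion there.

Over a vertex, Lemma 5 applies. Indeed, any finite-dimensional subspaces $L'_j\subset L_j$ can be enlarged, successively in $j$, to finite-dimensional ones with $\kappa_j(\mathrm{Sym}\,L'_{<j})\subset L'_j$. ∎

**Proposition 7.** *There is a twisting of $S_\infty$ with compatible fibrewise rationalizations $r_i:E_i\to Y_i$.*

*Proof.* Suppose $r_{i-1}$ is constructed. By the Serre spectral sequence over $B$, it induces an isomorphism on cohomology with coefficients in $L_i$.

Whitney's elementary forms give a simplicial chain map $\omega:C^*(\Delta^\bullet;N_i)\to\Omega_\bullet\otimes L_i$ inducing the coefficient homomorphism. By Lemma 6 there are a cocycle $\kappa_i$ and a relative form $b$ with
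$$r_{i-1}^*\mathrm{ev}(\kappa_i)=\omega k_i+db .$$
Put $r_i(x,y)=(r_{i-1}x,\ \omega y+b(x))$. On the new fibre this is the rationalization $K(N_i,n_i)\to K(L_i,n_i)$. ∎

We call such data a *model* of $p$, and define $\mathrm{Der}(p)=(\mathrm{Der},[D,-])$.

**Comparison with [FLS].** If the $L_j$ are finite-dimensional and $C=\emptyset$, put $W=\bigoplus L_j^*$. The negative transpose identifies $\mathrm{Der}(p)$ with $\mathrm{Der}_A(A\otimes\Lambda W)^\pi$.

Suppose further that $E$ and $B$ are simply connected. Then $F$ is simple, and the relative minimal model satisfies $DW^n\subset\Lambda V\otimes\Lambda W^{<n}$. Its base change along $\Lambda V\to A$ is therefore a model in our sense. The induced map of derivation Lie algebras is a quasi-isomorphism, by induction over $W^{\le n}$ and the Milnor sequence. Since §4 applies to any model, Theorem A contains the theorems of [FLS] and [BSm] quoted above.

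## 4. Automorphisms of the model and proof of Theorem A

For a commutative $\mathbb Q$-algebra $K$, put $K_q=K\otimes\Omega_q$ and $T_j(K)=(K\otimes\mathrm{End}_\pi L_j)^\times$.

For finite $i$, define a simplicial group $G_i(K)$. Its $q$-simplices are the families $f$ of coalgebra endomorphisms of $K_q\otimes\Omega_m\otimes S_i$, over $K_q\otimes\Omega_m$, that commute with the total differential and have *triangular* components:
$$x_jf=\lambda_jx_j+h_j,\qquad \lambda_j\in T_j(K),\quad h_j\in(K_q\otimes P_{j-1}(L_j))^0 .$$

A coalgebra endomorphism is the convolution exponential of the sum of its components, which can be prescribed freely. Each $\phi\in P_j(N)$ vanishes on sufficiently long monomials. So $\phi f$ is a finite sum of multilinear expressions in the components, and lies in $K_q\otimes P_j(N)$. Hence triangular maps are closed under composition, and their inverses are found by induction on $j$.

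Commuting with the differential means $\delta(x_jf)=\kappa_jf$ for all $j$, that is,
$$\delta h_j=\kappa_jf-\lambda_j\kappa_j.\tag{3}$$
With $P=P_{i-1}(L_i)$, it follows that $G_i(K)\to G_{i-1}(K)\times T_i(K)$ is a pullback of the Kan fibration
$$\delta:(K_\bullet\otimes P)^0\to Z^1(K_\bullet\otimes P).\tag{4}$$

Write $G_i=G_i(\mathbb Q)$ and $G=\lim G_i$. These groups act on $Y_i$ and $Y$ by $e^y\mapsto f_\sigma(e^y)$, using the multiplication $\Omega_q\otimes\Omega_q\to\Omega_q$. Explicitly, $y_j\mapsto\lambda_jy_j+h_j(e^y)$.

**Proposition 8.** *The monoid maps $G_i\to\mathrm{Aut}(Y_i)$ and $G\to\mathrm{Aut}(Y)$ are weak equivalences.*

*Proof.* The first map factors through $\mathrm{Aff}(Y_i)$. That monoid is the pullback over $\mathrm{Aut}(Y_{i-1})\times T_i(\mathbb Q)$ of the analogue of (4) for the complex
$$\Omega(Y_{i-1}\times\Delta^\bullet,C\times\Delta^\bullet;L_i).$$
Evaluation maps one pullback diagram to the other. It is a weak equivalence at the three other corners, by induction and Lemmas 3 and 6. Lemma 4 completes the step.

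The $G_i$ form a tower of fibrations. By Lemma 2(a), its homotopy groups stabilize to those of $\mathrm{Aut}(Y)$. This proves the claim for $G$. ∎

Let $\mathfrak h$ be a dg Lie algebra in degrees $\le0$ that is nilpotent or has $\mathfrak h^0=0$. Let $\exp_\bullet\mathfrak h$ be $Z^0(\Omega_\bullet\otimes\mathfrak h)$ with the Baker–Campbell–Hausdorff product. We use the standard natural equivalence
$$B\exp_\bullet\mathfrak h\simeq\mathrm{MC}_\bullet(\mathfrak h)\tag{5}$$
(compare [Be]). It holds because the contractible group $\exp(\Omega_\bullet\otimes\mathfrak h)^0$ acts transitively on $\mathrm{MC}_\bullet(\mathfrak h)$ by gauge transformations, and the stabilizer of $0$ is $\exp_\bullet\mathfrak h$.

Write $\lambda=(\lambda_1,\dots,\lambda_i)$. Let $\mathbf U\subset T_1\times\dots\times T_i$ be the trivial group or, if the $L_j$ are finite-dimensional, any unipotent algebraic subgroup. Regard an element $\ell$ of its Lie algebra $\mathfrak u$ as the coderivation with components $\ell_jx_j$.

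**Lemma 9.** *The dg Lie algebra $\mathfrak h=(\mathfrak u\oplus\mathfrak n_i)\langle0\rangle$ is nilpotent. The exponential is an isomorphism of simplicial groups*
$$Z^0(K_\bullet\otimes\mathfrak h)\cong\lambda^{-1}\mathbf U(K)\subset G_i(K).$$

*Proof.* By Engel's theorem, we can choose the weights so that $\mathfrak u$ also strictly raises them. Then all of $\mathfrak h$ does so, and so does $f-1$ for $f\in\lambda^{-1}\mathbf U(K)$.

A product of $r$ such operators, followed by $x_j$, vanishes once $r$ exceeds the weights in $L_j$. This proves nilpotence. It also shows that the components of $\exp\theta$ and $\log f$ are finite sums. These components are triangular, with diagonal parts $\exp\ell_j$ and $\log\lambda_j$.

Each degree of $K_q\otimes\Omega_m\otimes S_i$ involves finitely many weights. So $\exp$ and $\log$ are defined and mutually inverse. They exchange coderivations and coalgebra automorphisms, and preserve commutation with the differential.

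Finally, the $\mathfrak u$-part of a cocycle is constant on $\Delta^q$, because $[D,\mathfrak u\oplus\mathfrak n_i]\subset\mathfrak n_i$. ∎

**Proof of Theorem A.** By Lemma 1 it suffices to treat nilpotent $F$. By Lemma 2(b) and Proposition 8, the rationalization of $B\mathrm{Aut}(E)_\circ$ is $BG_\circ$.

The subgroup $U\subset G$ where all $\lambda_j=1$ is a union of components. By Lemma 9, the logarithm identifies it with
$$Z^0\big(\lim_i\,\Omega_\bullet\otimes\mathfrak n_i\big).$$
The simplicial cochain complex in parentheses is good, being the limit of a tower of surjections of good ones. In simplicial degree $0$ it is $\mathfrak n_\infty$.

We have $\mathfrak n_\infty\langle1\rangle=\mathrm{Der}(p)\langle1\rangle$. By Lemma 3, the homomorphism $\exp_\bullet(\mathrm{Der}(p)\langle1\rangle)\to U$ is therefore a weak equivalence onto the identity component. Now apply (5). ∎

## 5. Proof of Theorem B(1)

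Assume from now on that the homotopy groups of $F$ are finitely generated, and use the model constructed in Proposition 7.

Each $E_i$, including $B$, is equivalent to a complex with finite skeleta. To see this, note that the fibre $\Phi$ of $E\to E_i$ is nilpotent with finitely generated homotopy groups, so it has finite skeleta. The terms of the Čech nerve of $E\to E_i$ fibre over $E$ with fibres $\Phi^r$, so they have finite skeleta too. Hence so does its realization $E_i$.

Consequently $H^k(E_{i-1},C;N_i)$ is finitely generated, and its rationalization is $H^k(E_{i-1},C;L_i)$. For $P=P_{i-1}(L_i)$, Lemma 6 shows that
$$H^k(P)\cong H^{n_i+k}(E_{i-1},C;L_i)$$
is finite-dimensional.

**Proposition 10.** *The functor $\mathbf A_i(K)=\pi_0G_i(K)$ is a linear algebraic group, and $\lambda:\mathbf A_i\to T_1\times\dots\times T_i$ has unipotent kernel. If $n_i\ge\dim E+2$, then $\mathbf A_i\to\mathbf A_{i-1}$ is an isomorphism.*

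*Proof.* Induct from $\mathbf A_0=1$. The formula $\phi\mapsto\lambda_i\phi f^{-1}$ defines a $K$-linear action of $\mathbf A_{i-1}(K)\times T_i(K)$ on $K\otimes H^1(P)$. It is well defined on components because $K\otimes P\to K_1\otimes P$ is a quasi-isomorphism. It is natural in $K$, hence algebraic. Let $\Sigma_i$ be the stabilizer of $[\kappa_i]$, a closed subgroup.

By (3) and (4) there is an exact sequence
$$\pi_1G_{i-1}(K)\to K\otimes H^0(P)\to\mathbf A_i(K)\to\Sigma_i(K)\to1.\tag{6}$$
By Lemmas 9 and 3, its first map is, up to sign, the $K$-linear extension of the connecting map $H^{-1}(\mathfrak n_{i-1})\to H^0(P)$ of
$$0\to P\to\mathfrak n_i\to\mathfrak n_{i-1}\to0 .$$
Let $V_i$ be the cokernel of this connecting map. Then
$$1\to K\otimes V_i\to\mathbf A_i(K)\to\Sigma_i(K)\to1$$
is exact for every $K$.

Take $K$ to be the coordinate ring of $\Sigma_i$ and lift the universal point. By Yoneda's lemma this gives a natural set-theoretic section. So $\mathbf A_i\cong V_i\times\Sigma_i$ as a set-valued functor, and $\mathbf A_i$ is an affine algebraic group. The kernel of $\lambda$ is an extension of a closed subgroup of the previous kernel by $V_i$, so it is unipotent.

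Now let the $i$-th pair be $(n,c)$, with $n\ge\dim E+2$. Then $C$ does not affect cohomology in degrees $n$ and $n+1$, and the cohomology of $E$ vanishes there. The fibre of $E\to E_{i-1}$ is $(n-1)$-connected with $\pi_n=\gamma^c\pi_nF$. Its Serre exact sequence gives $H^0(P)=0$ and shows that the transgression
$$\mathrm{End}_\pi L_i=\mathrm{Hom}_{\pi_1E}(\gamma^c\pi_nF,L_i)\longrightarrow H^1(P),\qquad \mu\mapsto\pm\mu[\kappa_i],$$
is an isomorphism.

So each $f\in\mathbf A_{i-1}(K)$ determines a unique $\mu(f)\in K\otimes\mathrm{End}_\pi L_i$ with $[\kappa_if]=\mu(f)[\kappa_i]$. By uniqueness $\mu$ is multiplicative, so $\mu(f)$ is invertible. Thus $\mathbf A_i\cong\Sigma_i\cong\mathbf A_{i-1}$. ∎

Fix $i_0$ with $n_{i_0}\ge\dim E+2$, and put $\mathbf A=\mathbf A_{i_0}$. Then $\mathbf A(\mathbb Q)=\pi_0G=\pi_0\mathrm{Aut}(Y)$.

Arithmetic groups are finitely generated. Their intersections with closed subgroups are arithmetic, as are their images under surjections of algebraic groups [Se]. We need two further elementary facts.

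**Lemma 11.** *(a) The map $\mathrm{Aut}_\pi N_i\to T_i(\mathbb Q)$ has finite kernel and arithmetic image.*

*(b) Let $1\to V\to\mathbf H\to\Sigma\to1$ be an extension of linear algebraic groups, with $V$ a vector group. Suppose a subgroup $\Delta\subset\mathbf H(\mathbb Q)$ meets $V$ in a lattice and has arithmetic image in $\Sigma$. Then $\Delta$ is arithmetic.*

*Proof.* (a) The ring $O=\mathrm{End}_\pi N_i$ has a finite torsion ideal $I$, and $O/I$ is an order in $\mathrm{End}_\pi L_i$. The kernel in question lies in $1+I$.

Choose $t\geq1$ with $tI=0$. If $1+ta$ and $1+tb$ are inverse modulo $I$, then $a+b+tab$ and $a+b+tba$ lie in $I$. So the two elements are inverse in $O$. Hence the image of $O^\times$ contains the level $t$ congruence subgroup of $(O/I)^\times$.

(b) Let $\Delta'\subset\mathbf H(\mathbb Q)$ be arithmetic. After passing to finite-index subgroups, $\Delta$ and $\Delta'$ have the same finitely generated image in $\Sigma$. Lift its generators to $a_j\in\Delta$ and $a'_j\in\Delta'$.

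For suitable $m$, the invariant lattice $M=\frac1m(\Delta\cap V)$ contains $\Delta'\cap V$ and all $a'_ja_j^{-1}$. Then $M\Delta=M\Delta'$, and this group contains both $\Delta$ and $\Delta'$ with finite index. ∎

We now prove by induction that $\pi_0\mathrm{Aut}(E_i)\to\mathbf A_i(\mathbb Q)$ has finite kernel and arithmetic image. By Lemma 2(a), this proves B(1).

Fibrewise rationalization maps (2) to the corresponding sequence for $Y_i$. By the proof of Proposition 8, that sequence is (6) for $K=\mathbb Q$. On the cohomology term the map is the coefficient homomorphism, since $r_i$ intertwines translations through $\omega$.

The coefficient homomorphism in degree $n_i+1$ has finite kernel. So $\mathrm{Stab}[k_i]$ has finite index in the stabilizer of the rational class in $\pi_0\mathrm{Aut}(E_{i-1})\times\mathrm{Aut}_\pi N_i$. By induction and Lemma 11(a), the map $\mathrm{Stab}[k_i]\to\Sigma_i(\mathbb Q)$ has finite kernel and arithmetic image.

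The cokernel $J$ of the first map in (2) is finitely generated, and $J\otimes\mathbb Q=V_i$ by Lemma 2(b). It follows that $\pi_0\mathrm{Aut}(E_i)\to\mathbf A_i(\mathbb Q)$ has finite kernel. Its image meets $V_i$ in a group containing the image of $J$ with finite index, hence in a lattice. Lemma 11(b) completes the induction. ∎

## 6. Proof of Theorem B(2) and B(3)

Let $\mathbf A_u$ be the unipotent radical of $\mathbf A$, and $R=\mathbf A/\mathbf A_u$. We use three standard facts.

* The map $\mathbf A\to R$ has a homomorphic section $s$ (Mostow [Mo]).
* A $K$-linear action of $R(K)$ on $K\otimes V$, natural in $K$, makes $V$ an algebraic $R$-module, that is, a union of finite-dimensional representations.
* Algebraic $R$-modules are semisimple. In particular, algebraic $1$-cocycles of $R$ are coboundaries.

Let $s_i:R\to\mathbf A_i$ be induced by $s$. The next step turns this action up to homotopy into a strict action on the model.

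**Proposition 12.** *There are compatible homomorphisms $\rho_i$ from $R(K)$ to the group of vertices of $G_i(K)$, natural in $K$, that lift the $s_i$.*

*Proof.* Suppose $\rho=\rho_{i-1}$ is given. Write $\lambda_i(r)$ for the $T_i$-component of $s_i(r)$. The formula
$$r\cdot\phi=\lambda_i(r)\,\phi\,\rho(r)^{-1}$$
makes $P=P_{i-1}(L_i)$ a complex of algebraic $R$-modules. The class $[\kappa_i]$ is invariant. By semisimplicity, $\kappa_i-\delta b$ is invariant for some $b\in P^0$.

Extend $\rho(r)$ to a triangular automorphism $\rho'(r)$ by requiring
$$(x_i-b)\,\rho'(r)=\lambda_i(r)(x_i-b).$$
Its last component has $h_i=b\rho(r)-\lambda_i(r)b$. The invariance of $\kappa_i-\delta b$ is then exactly equation (3). The displayed formula also shows that $\rho'$ is a homomorphism.

The homomorphisms $[\rho']$ and $s_i$ from $R$ to $\mathbf A_i$ agree in $\Sigma_i$. So they differ by an algebraic $1$-cocycle with values in $V_i$, and are therefore conjugate by some $v\in V_i$. Lift $v$ to a translation $x_i\mapsto x_i+z$ with $z\in Z^0(P)$. Conjugating $\rho'$ by this translation gives $\rho_i$ and leaves $\rho_{i-1}$ unchanged. ∎

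**Proof of B(2).** For $i\ge i_0$, let $\mathfrak u_i$ be the Lie algebra of $\lambda(\mathbf A_u)\subset T_1\times\dots\times T_i$. Define
$$\mathfrak g_i=(\mathfrak u_i\oplus\mathfrak n_i)\langle0\rangle,\qquad \mathfrak g=\lim_i\mathfrak g_i\subset\mathrm{Der}(p).$$
In negative degrees $\mathfrak g$ equals $\mathfrak n_\infty$, hence $\mathrm{Der}(p)$. Conjugation by $\rho_i$ gives compatible algebraic actions of $R$ on the $\mathfrak g_i$.

Let $G_i^u\subset G_i$ be the preimage of $\mathbf A_u(\mathbb Q)$. The kernel of $\lambda$ on $\mathbf A$ is normal and unipotent, so it lies in $\mathbf A_u$. Lemma 9 therefore shows that $\mathfrak g_i$ is nilpotent and that $G_i^u=\exp_\bullet\mathfrak g_i$.

The fibration $G^u_{i+1}\to G_i^u$ is bijective on components, hence surjective. So $\mathfrak g_{i+1}\to\mathfrak g_i$ is surjective in degree $0$. It is clearly surjective in negative degrees. Thus the $\mathrm{MC}_\bullet(\mathfrak g_i)$ form a tower of fibrations of nilpotent rational spaces.

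Their homotopy groups are finite-dimensional, since $\mathfrak n_i$ is an iterated extension of the complexes $P_{j-1}(L_j)$. These groups stabilize by Lemma 2(a). So $\mathrm{MC}_\bullet(\mathfrak g)$ is nilpotent, rational and of finite rational type.

Proposition 12 gives compatible splittings $G_i=G_i^u\rtimes R(\mathbb Q)$. By Proposition 8 and the naturality of (5),
$$B\mathrm{Aut}(Y)\simeq BG\simeq\mathrm{MC}_\bullet(\mathfrak g)_{hR(\mathbb Q)} .$$
The map from $B\mathrm{Aut}(E)$ lifts to the covering space $\mathrm{MC}_\bullet(\mathfrak g)_{h\Gamma}$. The group $\Gamma$ is arithmetic by B(1).

Consider the induced map of homotopy fibres over $B\Gamma$. On universal covers it is a rationalization, by Lemma 2(b). On fundamental groups it is a map $\Delta\to\mathbf A_u(\mathbb Q)$ with finite kernel and arithmetic image.

An arithmetic subgroup of $\mathbf A_u(\mathbb Q)$ is a nilpotent group whose rationalization is $\mathbf A_u(\mathbb Q)$. So $\Delta\to\mathbf A_u(\mathbb Q)$ is an isomorphism on group homology with trivial rational coefficients. By the five lemma, the same holds for nilpotent rational coefficient modules. The rational homology groups of the universal cover of $\mathrm{MC}_\bullet(\mathfrak g)$ are such modules. Comparing the spectral sequences of the universal covers proves B(2). ∎

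**Proof of B(3).** Each $\mathfrak g_i$ is nilpotent, so it is a filtered union of finite-dimensional nilpotent dg subalgebras. By Lemma 5, the map
$$C^*_{CE}(\mathfrak g_i)\to\Omega(\mathrm{MC}_\bullet(\mathfrak g_i))$$
is a $\Gamma$-equivariant quasi-isomorphism of dg algebras.

Let $M_i\subset C^*_{CE}(\mathfrak g_i)$ consist of the linear forms on the Chevalley–Eilenberg chains that vanish on an $R$-submodule of finite codimension. This is a dg subalgebra in algebraic $R$-modules. By semisimplicity, the chain complex is the sum of its homology, which has finite type, and an equivariantly contractible complex. Hence $M_i\to C^*_{CE}(\mathfrak g_i)$ is a quasi-isomorphism.

Put $M=\operatorname{colim}M_i$ and $H=H^*(M)=H^*_{CE}(\mathfrak g)$. Since the homotopy groups of the tower stabilize, $M\to\Omega(\mathrm{MC}_\bullet(\mathfrak g))$ is an equivariant quasi-isomorphism. By B(2), the algebra $H^*(B\mathrm{Aut}_C(p);\mathbb Q)$ is the hypercohomology algebra $\mathbb H^*(\Gamma;M)$.

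Choose an $R$-linear map $\iota:H\to M$ selecting cocycle representatives. The two maps $H\otimes H\to M$ given by
$$a\otimes b\mapsto\iota(ab),\qquad a\otimes b\mapsto\iota(a)\iota(b)$$
differ by an $R$-linear map into the coboundaries. By semisimplicity they are $R$-equivariantly chain homotopic, and in particular $\Gamma$-equivariantly so. Therefore the isomorphism $H^*(\Gamma;H)\to\mathbb H^*(\Gamma;M)$ induced by $\iota$ is multiplicative. ∎

## 7. Two examples

**Monodromy changes the answer.** Let $a\in SL_2(\mathbb Z)$ be hyperbolic, and let $\mathcal O$ be the ring of integers of the real quadratic field $\mathbb Q(a)$. Let $p:E\to S^1$ have fibre $(S^3\times S^3)^g$ and monodromy $a^{\oplus g}$ on $\pi_3$. Take $C=\emptyset$.

The only nonzero $L_i$ is $L=\mathbb Q^{2g}$. Up to a shift, $\mathfrak n_\infty$ is $\Omega(S^1;L)$, which is acyclic because $a-1$ is invertible. So $\mathrm{Aut}(p)_\circ$ is rationally contractible. For the trivial fibration with the same base and fibre, its $\pi_2$ and $\pi_3$ both have rank $2g$.

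The group $\mathbf A=R$ is the centralizer of the monodromy. Thus $\Gamma$ is commensurable with $GL_g(\mathcal O)$, and
$$H^*(B\mathrm{Aut}(p);\mathbb Q)\cong H^*(\Gamma;\mathbb Q).$$

**Finite generation is needed in Theorem B.** Frank and Kahn [FK] showed that the group of self-equivalences of $X=S^1\vee S^2\vee S^3$ is not finitely generated. Take $p:X\to S^1$ and $C$ a point. The homotopy fibre is simply connected, and $\pi_0\mathrm{Aut}_C(p)$ has index two in the group of based self-equivalences. So B(1) fails here, while Theorem A still applies.
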